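# Macroscopic wormholes and hairy black holes in $f(R)$ gravity with a kinetic curvature scalar

Claude

*Autonomous unpublished manuscript*

## Abstract

We study static, spherically symmetric vacuum solutions of the theory $f(R)+X(R)(\nabla R)^2$, keeping both fields of its Einstein-frame chiral model dynamical. The functions $f$ and $X$ are prescribed, flat space has no tachyons, and $X$ is small and positive.

If $f(R)-R$ has a simple first zero besides $R=0$, we prove that there is a smooth traversable wormhole with two asymptotically flat ends. Its mass is given at leading order by one quadrature and diverges as $X\to0$. Under a nondegeneracy condition we also obtain asymptotically flat non-Schwarzschild black holes with regular horizons, for every entropy above a small threshold. Their temperature and entropy differ from the Schwarzschild values by relative amounts that do not decay with the mass.

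Both results hold in the sixth-order model $R+\alpha R^2+\beta R^3-XR\Box R$ with $\alpha>0$. In this model, solutions of either kind whose scalar curvature stays bounded as $X\to0^+$ exist if and only if $\beta\neq0$.

## 1. Introduction

Gravitational-wave signals [1] and horizon-scale images [2] now test the geometry of dark compact objects. It is therefore useful to know which modifications of general relativity (GR) allow large vacuum objects other than the black holes of GR.

Curvature corrections are among the best motivated modifications. The term $R^2$ drives Starobinsky inflation [3], and the next order brings in $R^3$ and $R\Box R$ [4]. These terms belong to $f(R)$ gravity with a kinetic curvature scalar, which is conformally equivalent to GR with two interacting scalar fields [5, 6]. Such a system is called a chiral self-gravitating model.

Chervon, Fabris and Fomin [7] studied the static spherical solutions of this model with a constant conformal factor. They found wormholes and cold black holes, whose horizons have infinite area. They left open the case of a variable conformal factor and the status of the no-hair conjecture.

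For the polynomial model with $R^2$, $R^3$ and $R\Box R$, Rodrigues-da-Silva and Medeiros [8] proved a conditional no-hair theorem. They left the existence of non-Schwarzschild black holes undecided, and estimated from the weak-field solution that any such black hole would be microscopic. Later work includes local series solutions of generic six-derivative gravity [9] and $f(R,\Box R)$ wormholes with a prescribed metric and a matter source [10].

Related results concern other theories. Non-Schwarzschild black holes in Einstein–Weyl gravity were found numerically [11], and one has been certified by a computer-assisted proof [12]. There is evidence for anti-de Sitter vacuum wormholes in Einsteinian cubic gravity [13]. Scalar-tensor actions can also be reconstructed from a given metric [14]. We know of no existence proof for asymptotically flat vacuum wormholes or non-Schwarzschild black holes in the polynomial model of [8].

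Here we give such proofs, for a class of theories containing that model. The action is fixed in advance and all field equations are solved. The scalar curvature is concentrated in a thin layer. For the wormhole this layer is a smooth version of Visser's membrane at $r=3M$ [15], and for the black hole it lies on the horizon. Perturbing a nondegenerate concentrated profile is a classical method for semilinear equations [16]. For the metric we use the quasiglobal-coordinate quadrature employed in [17].

Sections 2 and 3 give the model and its static equations, and show that a constant conformal factor allows no asymptotically flat hair. Section 4 states the two existence theorems. Section 5 constructs the solutions, and section 6 completes the proofs by examining throats, horizons and asymptotics. Section 7 treats polynomial models. Two technical arguments are placed in the appendices.

## 2. The model in Einstein frame

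We use signature $(-+++)$ and measure masses as lengths and entropies as areas. The action is

$$
S_{\rm grav}=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[f(R)+X(R)(\nabla R)^2\big].\tag{1}
$$

Its vacuum equations are

$$
FR_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F+X\nabla_\mu R\nabla_\nu R-\tfrac12g_{\mu\nu}\big[f+X(\nabla R)^2\big]=0,\tag{2}
$$

$$
F=f_R-X_R(\nabla R)^2-2X\Box R,\tag{3}
$$

where subscripts on $f$ and $X$ denote derivatives. The trace of (2) is

$$
3\Box F=2f-FR+X(\nabla R)^2.\tag{4}
$$

We assume that $f$ and $X_0$ are smooth and that

$$
f(0)=0,\quad f_R(0)=1,\quad f_{RR}(0)=2\alpha>0,\qquad X=\epsilon^2\alpha^2X_0(R),\quad X_0>0,\quad X_0(0)=1.\tag{5}
$$

The functions $f$ and $X_0$ are fixed, and $\epsilon>0$ is small. Until section 7 we choose the unit of length so that $\alpha=1$. Every Schwarzschild metric solves (2).

Following [5], we replace the Lagrangian by the equivalent one, $F(R-\phi)+f(\phi)+X(\phi)(\nabla\phi)^2$. The multiplier $F$ enforces $\phi=R$. Put

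$$
\sigma=\int_0^\phi\sqrt{X_0}\,d\phi,\qquad U(\sigma)=f(\phi)-\phi,\qquad F=e^\chi,\qquad g_{\mu\nu}=\epsilon^2e^{-\chi}g^E_{\mu\nu}.\tag{6}
$$

Then $\phi=\sigma+O(\sigma^2)$ and $U=\sigma^2+O(\sigma^3)$. Up to a constant factor and a divergence, the Lagrangian becomes

$$
L_E=R_E-\tfrac32(\nabla\chi)^2+\epsilon^2\big[e^{-\chi}(\nabla\sigma)^2+P\big],\qquad P=e^{-2\chi}f(\phi)-e^{-\chi}\phi.\tag{7}
$$

Every solution of (7) gives a solution of (2) with $R=\phi(\sigma)$. The special conformal factor of [7] is $\chi=0$ in our normalisation.

Around flat space the two scalar modes have physical squared masses $\mu^2/\epsilon^2$, where $\mu^4-\mu^2+\epsilon^2/6=0$. Both are positive for $\epsilon^2<3/2$, in agreement with [8]. The heavier mode is a ghost.

## 3. Model equations for a static spherically symmetric spacetime

### 3.1. Equations in the quasiglobal coordinate

Write

$$
ds_E^2=-A\,dt^2+\frac{dx^2}{A}+r^2d\Omega^2,\qquad N=\sqrt A,\qquad dy=\frac{dx}{N}.\tag{8}
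$$

A prime denotes $d/dy$ and a subscript $x$ denotes $d/dx$. Define

$$
b=\frac{r'}r,\qquad c=\frac{N'}N-b,\qquad \theta=c+3b=\frac{(Nr^2)'}{Nr^2},\qquad K=\tfrac32\chi'^2-\epsilon^2e^{-\chi}\sigma'^2.\tag{9}
$$

The chiral field equations are

$$
\sigma''+\theta\sigma'=\chi'\sigma'+Y,\qquad \chi''+\theta\chi'=\epsilon^2Z,\tag{10}
$$

with

$$
Y=\tfrac12e^\chi P_\sigma=\tfrac12e^{-\chi}U_\sigma-\tfrac12(1-e^{-\chi})\phi_\sigma,\qquad Z=\tfrac13\big(e^{-\chi}\sigma'^2-P_\chi\big).\tag{11}
$$

At linear order, $Y=\sigma-\chi/2$ and $Z=\sigma/3$. The three independent Einstein equations are

$$
r_{xx}=wr,\qquad w=-\frac K{2A},\tag{12}
$$

$$
\big[r^4(A/r^2)_x\big]_x=-2,\tag{13}
$$

$$
2bc+3b^2-r^{-2}=\tfrac12(K+\epsilon^2P).\tag{14}
$$

Equations (12) and (13) are equivalent to

$$
b'=bc-\tfrac12K,\qquad c'=-\theta c-r^{-2}.\tag{15}
$$

**Lemma 1.** *If (10), (12) and (13) hold, and both sides of (14) tend to zero at infinity, then (14) holds everywhere.*

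*Proof.* By (15), the derivative of the left side is $2\theta b'+2b(c'+r^{-2})=-\theta K$. By (10) and (11), $K'=-2\theta K-\epsilon^2P'$. The two sides therefore have the same derivative. ∎

If $X\le0$ and $F>0$, the quantity corresponding to $K$ is nonnegative, and (12) makes $r$ concave. So a wormhole with $F>0$ and two flat ends requires $X>0$ somewhere. This is the usual null energy argument.

### 3.2. The case of a constant conformal factor

The equation for $\chi$ is the trace equation (4). In [7] it is treated as an additional condition. It is in fact very restrictive.

**Proposition 1.** *Let $f$ and $X$ be smooth, with $f(0)=0$, $f_R(0)=1$ and $X$ of any sign. Suppose a static spherical vacuum solution has constant $F$, and has an asymptotically flat end on which $R$ and its first two derivatives in proper distance tend to zero. Then the metric is Ricci flat far out on that end.*

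*Proof.* Let a dot denote the derivative in proper distance. Equation (3) at infinity gives $F=1$, so (4) reads $X\dot R^2=R-2f$. Where $\dot R\ne0$, differentiation gives
$$X_R\dot R^2+2X\ddot R=1-2f_R.$$
At infinity the left side tends to $0$ and the right side to $-1$. Hence $\dot R=0$, and so $R=0$, far out. Equation (2) then gives $R_{\mu\nu}=0$. ∎

For smooth $X$, the asymptotically flat solutions of [7] with a scalar charge therefore cannot satisfy the complete system. Hair requires a variable $\chi$.

## 4. Two classes of solutions with a variable conformal factor

For $d=1$ or $2$, a *profile* is a nonzero solution on $y\ge0$ of

$$
Q''+\frac{d-1}{y}Q'=\tfrac12U_\sigma(Q),\qquad Q'(0)=0,\qquad Q,Q'\to0\ \text{ as }y\to\infty.\tag{16}
$$

Since $U_{\sigma\sigma}(0)=2$, comparison with $e^{-y/2}$ gives $|Q|+|Q'|\le Ce^{-y/2}$.

Put $V=\frac12U_{\sigma\sigma}(Q)$. We call the profile *nondegenerate* if the solution $u_0$ of

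$$
u''+\frac{d-1}yu'=Vu\tag{17}
$$

with $u_0(0)=1$ and $u_0'(0)=0$ is unbounded.

**Theorem 1 (wormholes).** *Assume (5). Suppose there is $R_*\neq0$ such that $f(R)>R$ strictly between $0$ and $R_*$, $f(R_*)=R_*$, and $f_R(R_*)\neq1$. Put*

$$
J=\left|\int_0^{R_*}\sqrt{X(R)\,[f(R)-R]}\;dR\right|.\tag{18}
$$

*For every sufficiently small $\epsilon$, equations (2) have a smooth, static, spherically symmetric solution on $\mathbb R^2\times S^2$. It is reflection symmetric, horizonless and geodesically complete, with two asymptotically flat ends. The mass of each end and the least area radius are*

$$
M=\frac{2}{3\sqrt3\,J}\,[1+O(\epsilon)],\qquad r_{\rm th}=3M\,[1+O(\epsilon)].\tag{19}
$$

*On the sphere of symmetry, $R=R_*+O(\epsilon)$.*

Since $J\propto\epsilon$, weakening the kinetic term makes the wormhole larger.

**Theorem 2 (black holes).** *Assume (5), and suppose that (16) with $d=2$ has a nondegenerate profile $Q$. There are $\epsilon_0,\ell_0>0$ with the following property. For every $\epsilon\le\epsilon_0$ and every $r_S\ge\ell_0\epsilon$, equations (2) have a static, spherically symmetric, asymptotically flat black hole solution with a smooth nondegenerate horizon and Wald entropy $S=\pi r_S^2$.*

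*Its horizon radius and $2M$ both equal $r_S[1+O(\epsilon)]$. On the horizon,*
$$R=\phi(Q(0))+O(\epsilon+\epsilon/r_S)\neq0.$$

*If $r_S\ge1$, then with $D=\int_0^\infty yQ'^2dy>0$,*

$$
\frac{S}{4\pi M^2}=1+\tfrac12D\epsilon^2+O(\epsilon^3),\qquad 8\pi MT_H=1-\tfrac12D\epsilon^2+O(\epsilon^3).\tag{20}
$$

*All error terms are uniform in $r_S$.*

In both theorems $F$ is positive and non-constant, and $\sup|R|$ is bounded independently of $\epsilon$.

We prove the two theorems together, with $d=1$ for wormholes and $d=2$ for black holes. For $d=1$ the profile comes from the hypothesis of Theorem 1. It is the solution of $Q'^2=U(Q)$ that starts at $\sigma(R_*)$ and tends to zero. The function $Q'$ is a decaying solution of (17), and $Q''(0)\ne0$. Hence $u_0$ is independent of $Q'$ and is unbounded, so this profile is nondegenerate. Also,

$$
J=\epsilon\int_0^\infty Q'^2dy.\tag{21}
$$

Below, $C$ and the constants implied by $O(\cdot)$ depend only on $f$, $X_0$ and $Q$.

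## 5. Construction of the solutions

We first solve for the chiral fields on a given geometry, and then for the geometry with a given source. A fixed point joins the two steps.

### 5.1. Chiral fields on a given geometry

The two scalar modes decay at different rates, so we use the weights
$$
v=e^{-\epsilon y/4},\qquad \omega=e^{-y/2}+\epsilon v,\qquad 0<\epsilon\le\tfrac12.
$$

Write $\theta=(d-1)/y+\vartheta$ and $\delta=\sup|\vartheta|$. We call $\theta$ *admissible* if $\vartheta$ is continuous for $y>0$, $\delta\le\delta_0$, and $\theta\ge-\epsilon/8$. The constant $\delta_0$ is fixed in Lemma 3.

**Lemma 2.** *Let $\theta$ be admissible, and let $h$ be continuous for $y>0$ with $|h|\le\omega$.*

*(a) The equation $\eta''+\frac{d-1}y\eta'-V\eta=h$ has a unique decaying solution with $\eta'(0)=0$. It satisfies $|\eta|+|\eta'|\le C\omega$.*

*(b) The equation $\chi''+\theta\chi'-\frac16\epsilon^2\chi=\epsilon^2h$ has a unique decaying solution with $\chi'(0)=0$. It satisfies $|\chi|\le C\epsilon v$ and $|\chi'|\le C\epsilon^2\min(1,y)\,v$.*

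The proof is in Appendix A.

**Lemma 3.** *If $\delta_0$ and $\epsilon$ are small enough, then for each admissible $\theta$ equations (10) have a solution $\sigma=Q+\eta+\chi/2$ with $\sigma'(0)=\chi'(0)=0$ and*

$$
|\eta|+|\eta'|\le C(\epsilon+\delta)\,\omega,\qquad|\chi|\le C\epsilon v,\qquad|\chi'|\le C\epsilon^2v,\tag{22}
$$

$$
|K|\le C_0\,\epsilon^2\min(1,y^2)\,\big(e^{-y}+\epsilon^2v^2\big).\tag{23}
$$

*If admissible coefficients converge pointwise to an admissible one, the corresponding solutions converge in $C^1$ on bounded intervals.*

*Proof.* In the variables $(\eta,\chi)$, equations (10) become
$$
\eta''+\tfrac{d-1}y\eta'-V\eta=h_1,\qquad\chi''+\theta\chi'-\tfrac16\epsilon^2\chi=\epsilon^2h_2,
$$
where
$$
h_1=-\vartheta(Q'+\eta')+\chi'\sigma'+\big[Y(\sigma,\chi)-Y(Q,0)-V\eta\big]-\tfrac12\epsilon^2Z,\qquad h_2=Z-\tfrac16\chi.
$$

Put $\xi=Q+\eta$. The shift by $\chi/2$ removes the terms linear in $\chi$: the linear parts of $Y$ and $h_2$ are now $\xi$ and $\xi/3$. Consequently, on a fixed compact range of the variables,

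$$
|h_2|\le C\big(|\xi|+|\xi'|+\chi^2+\chi'^2\big).\tag{24}
$$

For the same reason, the derivatives of $Y$ and $h_2$ with respect to $\chi$ and $\chi'$, at fixed $\xi$ and $\xi'$, are $O(|\xi|+|\xi'|+|\chi|+|\chi'|)$.

Introduce the norms
$$
\|\eta\|=\sup\frac{|\eta|+|\eta'|}{\omega},\qquad\|\chi\|_*=\sup\frac{|\chi|/\epsilon+|\chi'|/\epsilon^2}{v}.
$$
We work on the set $\|\eta\|\le\rho$, $\|\chi\|_*\le\Lambda$, where $\Lambda\ge1$, $\Lambda^2\epsilon\le1$, and $\rho$ and $\epsilon$ are small enough for $\phi(\sigma)$ to be defined. Define a map by inserting $(\eta,\chi)$ into $h_1,h_2$ and applying Lemma 2.

By (24), $|h_2|\le C\omega$ with $C$ independent of $\Lambda$. We can therefore fix $\Lambda$ so that the new $\chi$ again satisfies $\|\chi\|_*\le\Lambda$.

Now $|\chi|\le C\epsilon v\le C\omega$, and $Y(\xi,0)=\frac12U_\sigma(\xi)$. Taylor's formula gives

$$
|h_1|\le C\big(\delta+\epsilon+\|\eta\|^2\big)\,\omega.\tag{25}
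$$

For the differences $\Delta$ between two points of the set, the derivative bounds above give
$$
|\Delta h_1|\le C\omega\big[(\delta+\epsilon+\rho)\|\Delta\eta\|+\epsilon\|\Delta\chi\|_*\big],\qquad
|\Delta h_2|\le C\omega\big[\|\Delta\eta\|+\epsilon\|\Delta\chi\|_*\big].
$$

Choose $\rho$ small, and then $\delta_0$ and $\epsilon$ small. The map preserves the set. In the norm $\|\eta\|+\sqrt\epsilon\,\|\chi\|_*$ its Lipschitz constant is at most $C(\delta+\rho+\sqrt\epsilon)<1$. It thus has a unique fixed point, and (25) gives (22).

For $y\le1$, integrating the first equation in (10) from $0$ gives $|\sigma'|\le Cy$. Together with (22) and Lemma 2(b), this proves (23).

Finally, (10) bounds $\sigma''$ and $\chi''$ uniformly. If the coefficients converge pointwise, every subsequence of solutions has a further subsequence converging locally in $C^1$. The limit solves the limiting equations and lies in the same set. Uniqueness identifies it. ∎

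### 5.2. Geometry for a given source

For $d=2$, fix a number $\ell\ge\ell_0\ge1$. It will be the Einstein-frame horizon radius. Define a reference lapse and a reference distance by
$$
n(x)=\begin{cases}1,&d=1,\\ \sqrt{x/(\ell+x)},&d=2,\end{cases}\qquad s(x)=\int_0^x\frac{dz}{n(z)}.
$$
Put
$$
q(s)=\epsilon^2\min(1,s^2)\big(e^{-s/2}+\epsilon^2e^{-\epsilon s/4}\big),\qquad\bar w(x)=C_1\frac{q(s(x))}{n(x)^2},\qquad C_1\ge8C_0.
$$

The function $\bar w$ is bounded and decays exponentially. Since $n\le1$ is nondecreasing, $x\le ns$. Substituting $dx=n\,ds$ gives

$$
\int_0^\infty x\bar w\,dx\le C\epsilon^2,\qquad\int_0^\infty x^2\bar w\,dx\le C\epsilon,\qquad n(x)\int_x^\infty(1+z)\bar w\,dz\le C\epsilon^2.\tag{26}
$$

Let $\mathcal W$ be the set of $w\in L^1(0,\infty)$ with $|w|\le\bar w$. For $d=1$ we require in addition that

$$
\tfrac12\tau\epsilon^2\le\int_0^\infty w\,dx\le2\tau\epsilon^2,\qquad\tau=\frac{\sqrt3}2\int_0^\infty Q'^2dy.\tag{27}
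$$

We fix $C_1$ large enough that $\frac32\epsilon^2Q'(\sqrt3x)^2$ belongs to $\mathcal W$ when $d=1$. Thus $\mathcal W$ is nonempty in both cases.

**Lemma 4.** *Let $\epsilon$ be small and $\ell_0$ large. Each $w\in\mathcal W$ determines a solution $(r,A)$ of $r_{xx}=wr$ and (13), with $r(0)=\ell$ and $r_x(\infty)=1$, such that*

$$
r=(\ell+x)[1+O(\epsilon^2)],\qquad A=A_0[1+O(\epsilon^2)].\tag{28}
$$

*For $d=2$, $A_0=n^2$. For $d=1$ we have $r_x(0)=A_x(0)=0$ and*

$$
A_0=1-\frac{2\ell}{3(\ell+x)},\qquad\ell=\frac{1+O(\epsilon^2)}{\int_0^\infty w\,dx}.\tag{29}
$$

*In both cases $\theta$, as a function of $y=\int_0^x dz/N$, is admissible, with $\delta\le C(\epsilon^2+1/\ell)$.*

*Proof.* **The radius.** Let $(\mathcal Tu)(x)=\int_0^\infty\min(x,z)\,w(z)u(z)\,dz$. By (26), $\mathcal T$ has norm $O(\epsilon^2)$ for each of the norms $\sup|u|$ and $\sup|u|/x$. Hence
$$
r_1=(1+\mathcal T)^{-1}1=1+O(\epsilon^2),\qquad r_2=(1+\mathcal T)^{-1}x=x[1+O(\epsilon^2)].
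$$
Set $r=\ell r_1+r_2$. Then

$$
r=\ell+x-\mathcal Tr,\qquad r_x=1-\int_x^\infty wr\,dz,\qquad r_{xx}=wr.\tag{30}
$$

For $d=1$, the condition $r_x(0)=0$ fixes $\ell=(1-\int wr_2)/\int wr_1$. By (26) and (27) this is the value in (29), and it is of order $\epsilon^{-2}$.

**The lapse.** Define

$$
A=r^2\int_x^\infty\frac{2(z-x_0)}{r(z)^4}\,dz,\qquad
x_0=\begin{cases}0,&d=1,\\[2pt] \displaystyle\int_0^\infty zr^{-4}dz\Big/\int_0^\infty r^{-4}dz,&d=2.\end{cases}\tag{31}
$$

This solves (13) and gives $c=(x_0-x)/(Nr^2)$.

For $d=1$ the integrand is positive, so the estimate for $r$ implies that for $A$.

For $d=2$ we have $x_0=\frac12\ell[1+O(\epsilon^2)]$ and $A(0)=0$. On $x\ge\ell/4$, formula (31) gives $A=n^2+O(\epsilon^2)$, and there $n^2\ge1/5$. On $x\le\ell/4$ we use $A=r^2\int_0^x2(x_0-z)r^{-4}dz$, whose integrand is positive. This proves (28).

In both cases it follows that

$$
n/2\le N\le2n,\qquad s/2\le y\le2s.\tag{32}
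$$

**The coefficient $\theta$.** Equations (26) and (30) give

$$
b=\frac Nr+O(\epsilon^2),\qquad|c|\le\frac C{n(\ell+x)}.\tag{33}
$$

For $d=1$ this yields $|\theta|\le C\epsilon^2$, as required.

For $d=2$, choose $\delta_1=C(\epsilon^2+1/\ell)$ to bound both $|b|$ and $1/r$. The function $\zeta=1/c$ vanishes at $y=0$. By (13), it satisfies
$$
\zeta'=1+3b\zeta+\zeta^2/r^2.
$$
Let $y\le1/(10\delta_1)$. As long as $|\zeta|\le2y$, we have $|\zeta'-1|\le7\delta_1y$, and so
$$|\zeta-y|\le\tfrac72\delta_1y^2\le\tfrac7{20}y.$$
By continuity this bound holds on the whole interval. Thus $|c-1/y|\le6\delta_1$ there.

For larger $y$ we use the elementary bounds

$$
\max\big(2\sqrt{\ell x},\ \sqrt{x(\ell+x)}\big)\le s\le2\sqrt{x(\ell+x)}.\tag{34}
$$

With (33) they give $|c|\le C/y\le C\delta_1$. Hence $|\theta-1/y|\le C\delta_1$ everywhere.

Finally, $Ar=x[1+O(\epsilon^2)]$, so
$$
\theta=\frac{x_0-x+3Ar}{Nr^2}+O(\epsilon^2)\ge-C\epsilon^2\ge-\epsilon/8.\qquad∎
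$$

### 5.3. The self-consistent solution

Given $w\in\mathcal W$, construct the geometry by Lemma 4 and the chiral fields by Lemma 3. Then define
$$
\hat w(x)=-\frac{K(y(x))}{2A(x)}.
$$

**The map preserves $\mathcal W$.** Equations (23) and (32) give $|\hat w|\le8C_0q/n^2\le\bar w$.

Whenever $\delta=O(\epsilon)$, the bounds (22) also give

$$
K=-\epsilon^2Q'^2+\tfrac32\chi'^2+O(\epsilon^3\omega^2).\tag{35}
$$

This applies for $d=1$. In that case $1/N=\sqrt3\,[1+O(\epsilon^2(1+y))]$ and $\int\chi'^2dy=O(\epsilon^3)$. Therefore

$$
\int_0^\infty\hat w\,dx=-\int_0^\infty\frac K{2N}\,dy=\tau\epsilon^2+O(\epsilon^3),\tag{36}
$$

so $\hat w$ satisfies (27).

**The map has a fixed point.** The set $\mathcal W$ is convex and closed, and it is dominated by an integrable function. It is therefore weakly compact in $L^1$, and its weak topology is metrizable [18].

Suppose $w_j\to w$ weakly in $\mathcal W$. The corresponding functions $r_1,r_2$ are locally equicontinuous. Domination by $\bar w$ allows passage to the limit in their integral equations, whose solutions are unique. Hence $\ell$, $x_0$, $r$, $r_x$, $A$ and $y(x)$ converge locally uniformly, and $\vartheta$ converges pointwise.

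By Lemma 3, $\hat w_j\to\hat w$ pointwise, and hence in $L^1$ by dominated convergence. So the map is weakly continuous.

The Schauder–Tychonoff theorem [18] states that a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. We obtain $w=\hat w$.

The resulting fields solve (10), (12) and (13), and they are smooth for $x>0$. At infinity $b,c=O(1/r)$ and $K,P\to0$, so Lemma 1 gives (14). All field equations are satisfied.

## 6. Throats, horizons and asymptotic behavior

### 6.1. Asymptotic flatness

Equation (30) can be written as

$$
r=x+x_1+\Gamma(x),\qquad\Gamma(x)=\int_x^\infty(z-x)\,wr\,dz,\qquad x_1=\ell-\Gamma(0).\tag{37}
$$

The function $\Gamma$ decays exponentially, and $|\Gamma(0)|\le C(\epsilon^2\ell+\epsilon)$ by (26).

Up to exponentially small terms, (31) gives $A=1-2(x_0+x_1)/(3r)$. The field $\chi$ also decays exponentially. The physical metric is therefore asymptotically Schwarzschild, with mass

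$$
M=\tfrac13\epsilon\,(x_0+x_1).\tag{38}
$$

By (22), $R=\phi(\sigma)$ is uniformly bounded and $\sigma(0)=Q(0)+O(\epsilon+1/\ell)$. This is nonzero for small $\epsilon$ and large $\ell_0$.

If $\chi$ were constant, Proposition 1 would give $\sigma=0$ far out. Uniqueness for (10) would then give $\sigma=0$ everywhere, which is false. So $F$ is not constant.

### 6.2. The wormhole

For $d=1$ we have $\sigma'=\chi'=b=c=0$ at $y=0$. Equations (10) and (15), with $r'=br$ and $N'=(b+c)N$, form a regular system invariant under $y\to-y$. The even extension of the solution is therefore smooth on the whole line.

The physical lapse is bounded above and below by positive constants, and the spatial slices are complete. Conservation of the Killing energy then bounds $dt/d\lambda$ and the spatial speed along every affinely parametrised geodesic. Hence there is no horizon, and the spacetime is geodesically complete.

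Equations (29) and (36) give $\ell=[1+O(\epsilon)]/(\tau\epsilon^2)$, while (21) gives $\tau\epsilon=\sqrt3J/2$. The physical area radius is
$$\epsilon e^{-\chi/2}r=\epsilon(\ell+x)[1+O(\epsilon)].$$
Its minimum is thus $\frac2{\sqrt3J}[1+O(\epsilon)]$. Equation (38) with $x_0=0$ gives the mass in (19). This proves Theorem 1. ∎

### 6.3. The black hole

For $d=2$, Appendix B shows that the solution continues smoothly through $x=0$. There $A_x=2x_0/\ell^2>0$, so $x=0$ is a nondegenerate Killing horizon.

The Wald entropy [19] is $F/4$ times the horizon area. Hence

$$
S=\pi\epsilon^2\ell^2,\qquad T_H=\frac{x_0}{2\pi\epsilon\ell^2}.\tag{39}
$$

Choose $\ell=r_S/\epsilon$. The horizon radius is $r_Se^{-\chi(0)/2}$, and (38) gives $2M=r_S[1+O(\epsilon)]$. Only (20) remains to be proved.

### 6.4. Temperature and entropy

Let $r_S\ge1$. Then $\ell\ge1/\epsilon$ and $\delta=O(\epsilon)$, so (35) applies.

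By (28) and (34), $m=Nr^2$ is comparable to $yr$, and $r\le C\ell(1+\epsilon y)$. Equations (22) and (24) give $|h_2|\le C(e^{-y/2}+\epsilon^2v)$.

Multiply $(m\chi')'-\frac16\epsilon^2m\chi=\epsilon^2mh_2$ by $\chi$ and integrate:
$$
\int_0^\infty m\chi'^2dy\le\epsilon^2\int_0^\infty m|h_2\chi|\,dy\le C\epsilon^3\ell\int_0^\infty y(1+\epsilon y)(e^{-y/2}+\epsilon^2v)\,v\,dy\le C\epsilon^3\ell.
$$
Together with (35), this gives

$$
\int_0^\infty yr\,\big|K+\epsilon^2Q'^2\big|\,dy\le C\epsilon^3\ell.\tag{40}
$$

From (28) and (34) we also have $x/N\le Cy$ and $xr/N=\frac12\ell y\,[1+O(\epsilon(1+y)^2)]$. Consequently
$$
\Gamma(0)=-\int_0^\infty\frac{xr}{2N}K\,dy=\ell\big[\tfrac14D\epsilon^2+O(\epsilon^3)\big],\qquad|\Gamma(x)|\le C\ell\big(\epsilon^2e^{-x/4}+\epsilon^3\big).
$$

Insert (37) into the two integrals that define $x_0$. The term $\Gamma$ changes each by a relative amount $O(\epsilon^2/\ell+\epsilon^3)=O(\epsilon^3)$. Thus
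$$
x_0=\tfrac12x_1[1+O(\epsilon^3)],\qquad x_1=\ell\big[1-\tfrac14D\epsilon^2+O(\epsilon^3)\big].
$$
Substitution into (38) and (39) gives (20). This proves Theorem 2. ∎

## 7. Polynomial models and comparison with earlier results

We restore $\alpha$ and take $X$ constant, so that $\epsilon^2=X/\alpha^2$. Up to a divergence, $X(\nabla R)^2=-XR\Box R$.

**Corollary 1.** *Let $f=R+\alpha R^2+\beta R^p$ with $\alpha>0$ and integer $p\ge3$. Suppose that $\beta<0$, or that $\beta>0$ and $p$ is odd. Then the conclusions of Theorems 1 and 2 hold for all sufficiently small $X>0$.*

*Proof.* In units $\alpha=1$, we have $U=\sigma^2+\beta\sigma^p$. It has a simple real zero with $R_*^{p-2}=-1/\beta$, so Theorem 1 applies.

Choose a real $\lambda$ with $\lambda^{p-2}=-2/(p\beta)$ and put $Q=\lambda u$. Equation (16) with $d=2$ becomes

$$
\Delta u-u+u^{p-1}=0\quad\text{in }\mathbb R^2.\tag{41}
$$

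This equation has a positive, radial, exponentially decaying solution [20], and that solution is unique [21]. The $L^2$ kernel of its linearisation is spanned by the two translation modes [21, 22], so it contains no nonzero radial function. A bounded solution of (17) decays exponentially (Appendix A). Hence $Q$ is nondegenerate and Theorem 2 applies. ∎

For $p=3$ we have $R_*=-\alpha/\beta$ and $J=\frac4{15}\sqrt{X\alpha^5}/\beta^2$. The wormhole mass is

$$
M=\frac5{2\sqrt3}\,\frac{\beta^2}{\sqrt{X\alpha^5}}\,[1+O(\epsilon)].\tag{42}
$$

The relative shift in (20) is

$$
\tfrac12D\epsilon^2=\frac{2X\alpha^2}{9\beta^2}\int_0^\infty yu'^2dy,\tag{43}
$$

where $u$ solves (41) with $p=3$.

The cubic term is needed. For $\beta=0$, equations (3) and (4) read
$$
F=1+2\alpha R-2X\Box R,\qquad3\Box F=R+2XR\Box R+X(\nabla R)^2.
$$
Multiply the second equation by $R$ and integrate, with the static volume weight, over a black hole exterior or a two-ended wormhole. Assume that $R$ and $F-1$ are $O(1/r)$ at infinity, with radial derivatives $O(1/r^2)$. The boundary terms vanish, leaving

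$$
\int\sqrt{-g}\,\big[R^2+3(2\alpha-XR)(\nabla R)^2+6X(\Box R)^2\big]\,d^3x=0.\tag{44}
$$

For black holes this is the identity of [8]. If $R\le2\alpha/X$ everywhere, it forces $R=0$ and then $R_{\mu\nu}=0$. By Birkhoff's theorem the solution is Schwarzschild. Combining this with Corollary 1 gives a sharp criterion.

**Corollary 2.** *In the theory $R+\alpha R^2+\beta R^3-XR\Box R$, fix $\alpha>0$ and $\beta$. Static spherical non-Schwarzschild black holes with the above fall-off, and with $\sup|R|$ bounded as $X\to0^+$, exist if and only if $\beta\ne0$. The same holds for wormholes with two asymptotically flat ends.*

The estimate in [8] that non-Schwarzschild horizons must be microscopic extrapolates the weak-field solution. For the black holes of Theorem 2, the horizon curvature is instead set by $\alpha/\beta$ at every large size. So the model has no general upper bound on the size of hairy black holes. Our result takes $X$ small at fixed $\beta$; it does not cover the regime $|\beta|\sim X$ used for the numerical estimates of [8].

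Unlike the cold black holes of [7], the present ones have finite horizon area and nonzero temperature. Hair is also known for a minimally coupled scalar whose potential is partly negative [23]. Here the hair is the scalar curvature itself.

Formula (19) agrees with the thin-shell calculation of [15]. The layer has surface energy density $-J/4\pi$ at leading order, and a static membrane at $r=3M$ requires the value $-1/(2\sqrt3\,\pi r)$.

## Conclusions

With a constant conformal factor, $f(R)$ gravity with a smooth kinetic curvature term has no asymptotically flat spherical hair. Once the conformal factor varies, an arbitrarily small positive kinetic term can support macroscopic traversable vacuum wormholes and hairy black holes of arbitrarily large mass. Both occur in the polynomial sixth-order model whenever its cubic coefficient is nonzero.

Each black hole has the same mass as a Schwarzschild solution of the same theory. Black hole uniqueness therefore fails, which answers the no-hair question raised in [7]. The hair decays exponentially and carries no charge at infinity, but it changes the entropy and temperature as in (20).

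The solutions are not in closed form, and we have not proved their uniqueness. They involve the ghost mode, and in the layer the higher-curvature terms are comparable to the Einstein term. They are thus solutions of (1) taken as a classical theory, outside the range of a derivative expansion.

We make no claim of stability. The membrane of [15] is unstable, and we expect the smooth wormhole to be unstable as well. The perturbation spectra of both classes remain to be determined.

## Appendix A. Proof of Lemma 2

**Part (a).** Since $V-1$ decays exponentially, (17) has solutions that behave at infinity as $y^{-(d-1)/2}e^{\pm y}$, with corresponding derivatives [24]. Let $u_\infty$ be the decaying one. By nondegeneracy, the constant $W=y^{d-1}(u_0u_\infty'-u_0'u_\infty)$ is nonzero. The required solution is unique and equals
$$
\eta=\frac1W\left[u_\infty(y)\int_0^yu_0h\,z^{d-1}dz+u_0(y)\int_y^\infty u_\infty h\,z^{d-1}dz\right].
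$$

The functions $|u_0|,|u_0'|,|u_\infty|,|u_\infty'|$ are bounded by constant multiples of

- $\cosh y,\ \sinh y,\ e^{-y},\ e^{-y}$ when $d=1$;
- the modified Bessel functions $\mathrm I_0,\ \mathrm I_1,\ \mathrm K_0,\ \mathrm K_1$ when $d=2$.

With these bounds, the absolute values of the kernels for $\eta$ and $\eta'$ map $e^{-\nu y}$ to at most $Ce^{-\nu y}$, uniformly for $0\le\nu\le\frac12$. Apply this to the two terms of $\omega$.

**Part (b).** Put $m=y^{d-1}\exp\int_0^y\vartheta\,dz$. The equation is

$$
(m\chi')'=\epsilon^2m\,(h+\chi/6).\tag{A.1}
$$

The homogeneous solution with $\chi(0)=1$ and $\chi'(0)=0$ is positive and increasing. This gives uniqueness. It also gives solvability on each interval $[0,L]$ with $\chi'(0)=\chi(L)=0$.

Consider the barrier
$$
\bar\chi=20\epsilon v-5\epsilon^2e^{-y/2}.
$$
It is positive and satisfies $-5\epsilon^2v\le\bar\chi'<0$. Since $\theta\ge-\epsilon/8$,
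$$
\bar\chi''+\theta\bar\chi'-\tfrac16\epsilon^2\bar\chi\le20\epsilon^3\big(\tfrac1{16}+\tfrac1{32}-\tfrac16\big)v-5\epsilon^2\big(\tfrac14-\tfrac16\epsilon^2\big)e^{-y/2}\le-\epsilon^2\omega.
$$

Thus $\bar\chi\pm\chi$ has no negative interior minimum. It is positive at $L$. Its derivative at $0$ is negative, so it has no minimum there either. Hence $|\chi|\le\bar\chi$. Letting $L\to\infty$ along a subsequence gives a solution with $|\chi|\le20\epsilon v$.

To estimate the derivative, note that $m(z)\le e^{1/8}m(y)$ for $0\le y-z\le1/\epsilon$.

For $y\le1/\epsilon$, integrate (A.1) from $0$. This gives $|\chi'|\le C\epsilon^2\int_0^y\omega\,dz\le C\epsilon^2\min(1,y)$, and $v\ge e^{-1/4}$ in this range.

For $y>1/\epsilon$, the mean value theorem gives $y_1\in[y-1/\epsilon,y]$ with $|\chi'(y_1)|\le C\epsilon^2v(y)$. Integrate (A.1) from $y_1$, using $\int_{y_1}^y\omega\,dz\le Cv(y)$. This gives $|\chi'(y)|\le C\epsilon^2v(y)$. ∎

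## Appendix B. Smoothness at the horizon

Fix $\epsilon$ and $\ell$. Near $x=0$, write $A=x\hat A$, where
$$
\hat A(x)=r(x)^2\int_0^1\frac{2(x_0-tx)}{r(tx)^4}\,dt>0.
$$
The derivatives $\sigma_x$ and $\chi_x$ are bounded, because $\sigma'$ and $\chi'$ are $O(y)$. Integrating (10) and using (12) gives

$$
\sigma_x=\frac1{r^2\hat A}\int_0^1\big[r^2(A\chi_x\sigma_x+Y)\big](tx)\,dt,\qquad
\chi_x=\frac{\epsilon^2}{r^2\hat A}\int_0^1\big[r^2Z\big](tx)\,dt,\tag{B.1}
$$

$$
r_{xx}=\big(\tfrac12\epsilon^2e^{-\chi}\sigma_x^2-\tfrac34\chi_x^2\big)r.\tag{B.2}
$$

Inside $Z$, the term $\sigma'^2$ is read as $A\sigma_x^2$. Thus $\sigma_x$ and $\chi_x$ are continuous at $0$.

Keep $x_0$ and the values of $\sigma,\chi,r,r_x$ at $0$ fixed, and regard (B.1) and (B.2) as a fixed-point problem for continuous $(\sigma_x,\chi_x)$ on $[-a,a]$. The unknowns enter the right sides of (B.1) only through integrals from $0$ or multiplied by $A=O(a)$. For small $a$ the map is therefore a contraction on a sufficiently large ball. Its fixed point agrees with our solution for $x\ge0$ and extends it to $x<0$.

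Suppose $\sigma,\chi\in C^j$ with $j\ge1$. Then (B.2) gives $r,\hat A\in C^{j+1}$. Each integrand in (B.1) is the sum of a $C^j$ function and a term $xk(x)$ with $k\in C^{j-1}$. The average of the latter is also $C^j$, because
$$
\frac d{dx}\int_0^1tx\,k(tx)\,dt=k(x)-\int_0^1t\,k(tx)\,dt.
$$
Hence $\sigma,\chi\in C^{j+1}$. By induction all the functions are smooth.

In terms of $x$, the left side of (14) is $(A_xrr_x+Ar_x^2-1)/r^2$, and the calculation of Lemma 1 holds for either sign of $A$. So (14) persists for $x<0$. In ingoing coordinates, the metric
$$\epsilon^2e^{-\chi}\big(-A\,d\mathsf v^2+2\,d\mathsf v\,dx+r^2d\Omega^2\big)$$
is a smooth solution of (2) across the horizon. ∎
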